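\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\Trunc}{\mathsf{Trunc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Polynomial Size Formulas of Nearly Linear Syntactic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-homogenization is the problem of rewriting an algebraic formula for a polynomial of degree $d$ so that its syntactic degree becomes polynomial in $d$. The standard method turns size $s$ into size $s^{O(\log d)}$. Fournier, Limaye, Srinivasan and Tavenas improved this in characteristic zero, but their bound is still superpolynomial.

We prove that polynomial size is enough, even for nearly linear syntactic degree. Over every field with more than $d^2$ elements, we obtain syntactic degree $d^{1+\epsilon}$ in size $s^{O(1)}d^{O(\log(1/\epsilon))}$. Smaller fields cost a further factor of $d^{O(\log^* d)}$. The dependence on $\epsilon$ is optimal for formulas that multiply their variables in increasing order.
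\end{abstract}

\section{Introduction}
Given an algebraic formula of size $s$ for a polynomial of degree $d$, one would like a small formula for the same polynomial that never forms terms of degree much larger than $d$. The largest degree of a term formed, before any cancellation, is the \emph{syntactic degree} of the formula. It can be as large as $s$ even when $d$ is small. For a homogeneous polynomial, reducing it to exactly $d$ is the homogenization problem. Homogenization is the first step of many lower bound proofs, including that of Limaye, Srinivasan and Tavenas for constant depth circuits \cite{LST}. Strassen showed that circuits can be homogenized at a cost of a factor $O(d^2)$ \cite{Strassen}. The corresponding question for formulas goes back at least to Nisan and Wigderson \cite{NW}.

Balancing a formula \cite{Brent} and then applying Strassen's construction gives size $s^{O(1)}d^{O(\log s)}$. Raz sharpened this to $s^{O(1)}\binom{d+O(\log s)}{d}$, which is polynomial for $d=O(\log s)$ \cite{Raz}. In restricted models a superpolynomial cost is unavoidable. Hrube\v{s} and Yehudayoff proved that homogeneous multilinear formulas for the elementary symmetric polynomial of degree $d$ in at least $2d$ variables have size $d^{\Omega(\log d)}$ \cite{HY}. Shpilka showed that Raz's result is tight for multilinear formulas \cite{Shpilka}. Fournier, Limaye, Srinivasan and Tavenas proved lower bounds against weighted and noncommutative homogenization \cite{FLST}.

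The latter authors also introduced a relaxation. They call a formula \emph{quasi-homogeneous} if its syntactic degree is polynomial in $d$. In characteristic zero they obtained such formulas with a size blow-up of $d^{o(\log s)}$. This left open whether quasi-homogenization is possible in polynomial size.

\subsection*{Our Result}
We settle this question over all sufficiently large fields, of any characteristic. The syntactic degree can in fact be made nearly linear, and we give a tradeoff between it and the size.

\begin{theorem}
\label{thm:main}
Let $P$ be a polynomial of degree $d\ge 2$ over a field $\F$, in commuting or noncommuting variables, that has a formula of size $s$. Let $0<\epsilon\le 1/2$. If $|\F|>d^2$, then $P$ has a formula of syntactic degree at most $d^{1+\epsilon}$ and size
\[ s^{O(1)}\,d^{O(\log(1/\epsilon))}. \]
Over every other field the same holds with a further factor of $d^{O(\log^* d)}$ in the size. All implied constants are absolute.
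\end{theorem}

Since $d\le s$, the first bound is polynomial for every fixed $\epsilon$. Thus, over large fields, a superpolynomial lower bound for formulas of syntactic degree $d^{1.01}$ is already a superpolynomial lower bound for all formulas. Taking $\epsilon=1/\log d$ gives syntactic degree $2d$ in size $s^{O(1)}d^{O(\log\log d)}$ over every field. This is polynomial for all $d\le s^{1/\log\log s}$.

Call a formula \emph{ordered} if, at every product gate, the variables of each factor have smaller indices than those of the factors to its right. For ordered formulas we determine the tradeoff up to the constant in the exponent.

\begin{theorem}
\label{thm:lower}
Let $d\ge2$, let $1/d\le\epsilon\le1/2$, and let $E_d=\sum_{1\le i_1<\dots<i_d\le d^2}x_{i_1}\cdots x_{i_d}$. If $|\F|>d^2$, then the smallest ordered formula for $E_d$ of syntactic degree at most $d^{1+\epsilon}$ has size $d^{\Theta(\log(1/\epsilon))}$. The lower bound holds over every field.
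\end{theorem}

In particular, no transformation that keeps formulas ordered can reach syntactic degree $d^{1+o(1)}$ in polynomial size. We do not prove such a lower bound for unrestricted formulas, and we do not decide whether exact homogenization is possible in polynomial size.

To prove Theorem \ref{thm:main}, we give each gate a budget $k$ and require it to be correct only in degrees below $k$. A product gate runs through a fixed list of ways to divide its budget between its factors. Fixed lists of budgets in a recursion of logarithmic depth occur as universal sequences in the reachability algorithms of Asano et al.\ \cite{Asano} and of Jain and Tewari \cite{JT}. Cutting a truncated product into blocks is familiar from relaxed multiplication of power series \cite{Hoeven}. The difficulty here is that every overestimate of a budget raises the syntactic degree, and these losses multiply along a path. A list that avoids them is too long to be used at every gate. We therefore pass a second parameter, the \emph{slack}, down the formula. A gate with little slack needs a long list, but most entries of that list leave much more slack to the children. The cost then averages out to a factor of $O(1/\epsilon)$ per level.

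Section \ref{sec:prelim} fixes notation and records two known lemmas. Section \ref{sec:trunc} contains the budget construction, and Section \ref{sec:general} derives Theorem \ref{thm:main} from it. Section \ref{sec:lower} proves Theorem \ref{thm:lower}.

\section{Preliminaries}
\label{sec:prelim}
We write $\log$ for the logarithm to base $2$. For a polynomial $P$, let $\ord(P)$ be the least degree of a monomial of $P$, with $\ord(0)=\infty$. We have $\ord(PQ)\ge\ord(P)+\ord(Q)$.

A \emph{formula} is a rooted tree whose leaves are labeled by variables or by $1$. A sum gate computes a linear combination of its children, and a product gate multiplies its children from left to right. We use the same letter for a formula and for the polynomial it computes. The \emph{size} $|F|$ is the number of leaves. The \emph{product-depth} is the largest number of product gates on a path from the root to a leaf. A formula is \emph{binary} if every product gate has two children; sum gates may have any number. We also allow the empty formula, which computes $0$. An empty summand is dropped, and a product with an empty factor is empty.

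The \emph{syntactic degree} $\sd$ is $1$ at a variable and $0$ at a constant. It is the maximum over the children at a sum gate, and the sum over the children at a product gate. A \emph{parse tree} contains the root, one child of each of its sum gates, and all children of each of its product gates. Its \emph{monomial} is the product of its leaves from left to right. Every monomial of $F$ is the monomial of a parse tree, and $F$ is \emph{monotone} if the converse holds too. Note that $\sd(F)$ is the largest degree of the monomial of a parse tree, so $\sd(F)\le|F|$. Also, $F$ is ordered exactly when the indices strictly increase from left to right in every parse tree.

We use the depth reduction of Fournier, Limaye, Malod, Srinivasan and Tavenas. The statement below combines Theorem 7, Remark 9 and Theorem 12 of the arXiv version of their paper.

\begin{lemma}[\cite{FLMST}]
\label{lem:depth}
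There is an integer $c_0\ge1$ with the following property. Let $F$ be a commutative or noncommutative formula of size $s\ge2$ with $\sd(F)\le D$, where $D\ge2$. Then the same polynomial has a binary formula of size at most $s^{c_0}$ and product-depth at most $c_0\log D$. If $F$ is monotone, so is the new formula.
\end{lemma}

We also need the usual interpolation argument, whose short proof we recall. Here $F(ax)$ denotes $F$ with every variable multiplied by the scalar $a$.

\begin{lemma}
\label{lem:interp}
Let $F$ have degree at most $D$, and let $a_0,\dots,a_D$ be distinct elements of a field $\K\supseteq\F$. Every sum of homogeneous components of $F$ equals $\sum_{j=0}^D \gamma_jF(a_jx)$ for some $\gamma_j\in\K$.
\end{lemma}
\begin{proof}
If $F^{(i)}$ is the component of degree $i$, then $F(a_jx)=\sum_{i=0}^D a_j^iF^{(i)}$. The Vandermonde matrix $(a_j^i)$ is invertible.
\end{proof}

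\section{Truncating a Formula of Small Depth}
\label{sec:trunc}
This section lowers the syntactic degree while preserving all terms of degree at most $d$. Terms of higher degree may change, and we remove them later. The construction works over every field.

\begin{theorem}
\label{thm:trunc}
Let $F$ be a binary formula of product-depth at most $h$, let $d\ge2$ and let $0<\epsilon\le1$. There is a binary formula $F'$ of product-depth at most $h$ such that
\[ \ord(F-F')>d,\qquad \sd(F')\le d^{1+\epsilon},\qquad |F'|\le |F|\,(416/\epsilon)^{h+1}. \]
If $F$ is ordered, so is $F'$.
\end{theorem}

Fix $\delta=\epsilon/2$. A gate with budget $k$ and slack $\rho$ will be allowed syntactic degree $(1+\rho)k^{1+\delta}$.

\subsection{Constructing a Sequence of Budgets}
Dividing a budget into two parts frees some of the allowance, because $k^{1+\delta}$ is convex. The next lemma spends part of this gain on rounding and hands the rest to the children as slack.

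\begin{lemma}
\label{lem:seq}
For every $0<\rho\le1$ there are numbers $0=\beta_0<\beta_1<\dots<\beta_m=1$ and $\rho_1,\dots,\rho_m\in(0,1]$ such that
\begin{align}
(1+\rho_i)\left((1-\beta_{i-1})^{1+\delta}+\beta_i^{1+\delta}\right)&\le 1+\rho\qquad(1\le i\le m),\label{eq:fit}\\
\sum_{i=1}^m\frac1{\rho_i}&\le\frac{104}{\delta\rho}.\label{eq:cost}
\end{align}
\end{lemma}
\begin{proof}
Let $\psi(\beta)=\rho+\frac\delta2\min(\beta,1-\beta)$. Starting from $\beta_0=0$, define
\[ \rho_i=\psi(\beta_{i-1})/4,\qquad \beta_i=\min(1,\beta_{i-1}+\rho_i), \]
and stop at the first $m$ with $\beta_m=1$. We have $\rho/4\le\rho_i\le1$, so the process stops.

For $\beta\le1/2$ we have $\beta^\delta\le2^{-\delta}\le1-\delta/2$ and $(1-\beta)^{1+\delta}\le1-\beta$. By symmetry, for all $\beta\in[0,1]$,
\[ (1-\beta)^{1+\delta}+\beta^{1+\delta}\le1-\tfrac\delta2\min(\beta,1-\beta)=1+\rho-\psi(\beta). \]
Apply this at $\beta_{i-1}$. Since $\beta^{1+\delta}$ is $2$-Lipschitz on $[0,1]$, we get
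\[ (1-\beta_{i-1})^{1+\delta}+\beta_i^{1+\delta}\le 1+\rho-4\rho_i+2\rho_i=1+\rho-2\rho_i. \]
The right side is at most $2$, so multiplying it by $1+\rho_i$ adds at most $2\rho_i$. This proves \eqref{eq:fit}.

For $i<m$ the interval $[\beta_{i-1},\beta_i]$ has length $\rho_i$. On it $\psi\le5\rho_i$, because $\psi$ is $1$-Lipschitz. Hence $1/\rho_i$ is at most $25$ times the integral of $\psi^{-2}$ over this interval. Moreover,
\[ \int_0^1\frac{d\beta}{\psi(\beta)^2}\le2\int_0^\infty\frac{d\beta}{(\rho+\delta\beta/2)^2}=\frac4{\delta\rho}. \]
Adding the last term $1/\rho_m\le4/\rho$ gives \eqref{eq:cost}.
\end{proof}

\subsection{Constructing the Truncated Formula}
Algorithm \ref{algo:trunc} applies Lemma \ref{lem:seq} at every product gate. Budgets are positive real numbers. A formula that appears twice in the output is copied.

\begin{algorithm}[h]
\SetAlgoNoLine
\DontPrintSemicolon
\KwIn{A binary formula $F$, a budget $k>0$ and a slack $0<\rho\le1$}
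\lIf{$F$ is the leaf $1$}{return $F$}
\lIf{$F$ is a variable}{return $F$ if $k>1$, and the empty formula otherwise}
\lIf{$F=\sum_j\gamma_jF_j$}{return $\sum_j\gamma_j\Trunc(F_j,k,\rho)$}
Write $F=G\times H$, and take the numbers $\beta_i,\rho_i$ given by Lemma \ref{lem:seq} for $\rho$\;
\For{$i=1,\dots,m$}{
 $G_i:=\Trunc(G,(1-\beta_{i-1})k,\rho_i)$\;
 $H_i:=\Trunc(H,\beta_ik,\rho_i)$\;
}
return $\sum_{i=1}^m G_i\times(H_i-H_{i-1})$, where $H_0$ is empty\;
\caption{$\Trunc(F,k,\rho)$}
\label{algo:trunc}
\end{algorithm}

\begin{lemma}
\label{lem:trunc}
Let $F$ be binary of product-depth at most $h$, and let $F'=\Trunc(F,k,\rho)$. Then
\[ \ord(F-F')\ge k,\qquad \sd(F')\le(1+\rho)k^{1+\delta},\qquad |F'|\le\frac{|F|}{\rho}\left(\frac{208}\delta\right)^h. \]
Moreover, $F'$ is binary of product-depth at most $h$, and it is ordered if $F$ is.
\end{lemma}
\begin{proof}
We use induction on $F$. A variable is dropped only when its order $1$ is at least $k$, and it is kept only when its degree $1$ is less than $k^{1+\delta}$. So the claims hold at the leaves. At a sum gate they follow directly from the claims for the children. Now let $F=G\times H$.

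For the order, telescoping gives
\[ F-F'=G(H-H_m)+\sum_{i=1}^m(G-G_i)(H_i-H_{i-1}). \]
The first term has order at least $k$ since $\beta_m=1$. For $i\ge2$, both $H_i$ and $H_{i-1}$ agree with $H$ in degrees below $\beta_{i-1}k$. Thus $\ord(H_i-H_{i-1})\ge\beta_{i-1}k$, which is trivially true for $i=1$ as well. As $\ord(G-G_i)\ge(1-\beta_{i-1})k$, every term has order at least $k$.

For the syntactic degree, \eqref{eq:fit} gives $\sd(G_i)+\sd(H_i)\le(1+\rho)k^{1+\delta}$. For $i\ge2$ we also have
\[ \sd(G_i)+\sd(H_{i-1})\le\bigl(1+\max(\rho_{i-1},\rho_i)\bigr)\left((1-\beta_{i-1})^{1+\delta}+\beta_{i-1}^{1+\delta}\right)k^{1+\delta}. \]
If the maximum is $\rho_i$, use $\beta_{i-1}\le\beta_i$ and \eqref{eq:fit} for $i$. Otherwise use $1-\beta_{i-1}\le1-\beta_{i-2}$ and \eqref{eq:fit} for $i-1$. Either way the right side is at most $(1+\rho)k^{1+\delta}$.

For the size, each $G_i$ is used once and each $H_i$ at most twice. By \eqref{eq:cost},
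\[ |F'|\le2(|G|+|H|)\left(\frac{208}\delta\right)^{h-1}\sum_{i=1}^m\frac1{\rho_i}\le\frac{|F|}\rho\left(\frac{208}\delta\right)^h. \]

Finally, the algorithm adds one layer of binary products. Their left factors contain only variables of $G$ and their right factors only variables of $H$. This gives the remaining claims.
\end{proof}

To obtain Theorem \ref{thm:trunc}, apply Lemma \ref{lem:trunc} with $\rho=\epsilon/10$ and $k=(1+\rho)d$. The bounds on the order and the size are immediate. The syntactic degree is at most
\[ (1+\epsilon/10)^3d^{1+\epsilon/2}\le e^{0.3\epsilon}d^{1+\epsilon/2}\le2^{\epsilon/2}d^{1+\epsilon/2}\le d^{1+\epsilon}. \]

\section{Reducing the Syntactic Degree of a General Formula}
\label{sec:general}
One application of Theorem \ref{thm:trunc} to a balanced formula costs $s^{O(\log(1/\epsilon))}$. We apply it twice, so that only $d$ is raised to a power depending on $\epsilon$.

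\begin{theorem}
\label{thm:approx}
Let $P,d,s,\epsilon$ be as in Theorem \ref{thm:main}, over any field. There is a binary formula $G$ of size $s^{O(1)}d^{O(\log(1/\epsilon))}$ and product-depth $O(\log d)$ with $\ord(P-G)>d$ and $\sd(G)\le d^{1+\epsilon}$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:depth} with $D=s$ gives a binary formula for $P$ of size $s^{O(1)}$ and product-depth $O(\log s)$. Apply Theorem \ref{thm:trunc} to it with $1$ in place of $\epsilon$. The result $F_1$ has size $s^{O(1)}$ and satisfies $\sd(F_1)\le d^2$ and $\ord(P-F_1)>d$.

Lemma \ref{lem:depth} with $D=d^2$ now gives a binary formula for $F_1$ of size $s^{O(1)}$ and product-depth $O(\log d)$. Apply Theorem \ref{thm:trunc} to this formula with the given $\epsilon$. The size grows by a factor of $(416/\epsilon)^{O(\log d)}=d^{O(\log(1/\epsilon))}$.
\end{proof}

\subsection{Removing the Terms of High Degree}
The polynomial $P$ is the sum of the components of $G$ of degree at most $d$. Let $\K\supseteq\F$ have more than $d^2$ elements. By Lemma \ref{lem:interp},
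\begin{equation}
\label{eq:interp}
P=\sum_{j=0}^{d^2}\gamma_jG(a_jx)\qquad\text{with } a_j,\gamma_j\in\K.
\end{equation}
The right side is a formula of size at most $(d^2+1)|G|$ and syntactic degree at most $\sd(G)$. If $|\F|>d^2$, we take $\K=\F$, and this proves the first part of Theorem \ref{thm:main}.

\subsection{Returning to a Small Field}
Now let $\F$ be finite. We simulate $\K$ over $\F$ by passing to smaller and smaller extensions. This follows the method Jung used to simulate arithmetic by Boolean circuits \cite{Jung}; we have to check that it preserves the syntactic degree.

A \emph{functional} is an $\F$-linear map $\K\to\F$. It acts on polynomials coefficient by coefficient.

\begin{definition}
Let $G$ be a binary formula with scalars in $\F$, each of whose leaves $u$ is labeled by a polynomial $p_u$ over $\K$. Let $\lambda$ be a functional. A \emph{copy} of $u$ is a leaf labeled by $\lambda'(p_u)$ for some functional $\lambda'$. A \emph{simulation} is a formula over $\F$ for $\lambda(G)$ such that the leaves of each of its parse trees consist of one copy of every leaf of some parse tree of $G$.

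Let $\Phi(e,h)$ be the least number such that, whenever $[\K:\F]\le e$ and $G$ has product-depth at most $h$, there is a simulation with at most $\Phi(e,h)$ copies of each leaf.
\end{definition}

\begin{lemma}
\label{lem:small}
For $r\ge2$ we have $\Phi(2^r,r)\le2^{O(r\log^*r)}$.
\end{lemma}
\begin{proof}
We establish three inequalities. The first is $\Phi(e,1)\le e$. Functionals commute with the sum gates of $G$. At a product gate we use $\lambda(fg)=\sum_j\lambda_j(f)\lambda(w_jg)$, where $(w_j)$ is a basis of $\K$ over $\F$ with coordinate functionals $\lambda_j$.

The second is $\Phi(e,h+h')\le\Phi(e,h)\Phi(e,h')$. Cut each path of $G$ just below its $h$-th product gate, if it has one. Simulate the top part, with the lower subformulas as labels. Then replace each copy of a lower subformula by its own simulation.

The third is $\Phi(2^r,r)\le4^r\Phi(2r,r)$. Write $\K=\F(\alpha)$, and lift each coefficient of each $p_u$ to the polynomial in $\F[y]$ of degree less than $[\K:\F]$ that represents it. This lift is $\F$-linear. A parse tree has at most $2^r$ leaves, so the lifted formula $\widetilde G$ has degree less than $4^r$ in $y$. Choose $4^r$ distinct points $y_j$ in the extension of $\F$ of degree $2r$. Evaluation at these points is an injective $\F$-linear map on polynomials of degree less than $4^r$. Hence there are functionals $\lambda_j$ on that extension with
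\[ \lambda(G)=\lambda\bigl(\widetilde G|_{y=\alpha}\bigr)=\sum_{j=1}^{4^r}\lambda_j\bigl(\widetilde G|_{y=y_j}\bigr). \]
Simulate each term. Every resulting label arises from some $p_u$ by lifting, evaluating and applying a functional. This composition is itself a functional, so we have a simulation of $\lambda(G)$.

Put $\varphi(r)=\frac1r\log\Phi(2^r,r)$ and $r'=\lceil\log 2r\rceil$. The first two inequalities give $\varphi(r)\le r$. The last two give $\Phi(2^r,r)\le4^r\Phi(2^{r'},r')^{\lceil r/r'\rceil}$, and so
\[ \varphi(r)\le2+(1+r'/r)\,\varphi(r'). \]
Iterating $r\mapsto r'$ reaches a value below $16$ in $O(\log^*r)$ steps. Until then the values at least halve and $r'/r=O(r^{-1/2})$, so the product of the factors $1+r'/r$ is bounded. Thus $\varphi(r)=O(\log^*r)$.
\end{proof}

Choose $\K$ in \eqref{eq:interp} of degree $O(\log d)$ over $\F$, and apply a functional $\lambda$ with $\lambda(1)=1$ to both sides. The left side stays $P$. Each term on the right is a functional of $G$, with the leaves relabeled from $x_i$ to $a_jx_i$. By Lemma \ref{lem:small} with $r=O(\log d)$, it has a simulation of size $|G|\,d^{O(\log^*d)}$. A copy of a variable leaf is a scalar multiple of that variable, and a copy of a constant leaf is a constant. By the condition on parse trees, the syntactic degree is at most $\sd(G)$. This completes the proof of Theorem \ref{thm:main}.

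\section{Bounding the Size of Ordered Formulas}
\label{sec:lower}
We now prove Theorem \ref{thm:lower}. Put $n=d^2$. For the upper bound, write $\prod_{i=1}^n(1+x_i)$ as an ordered binary formula of size $2n$ and product-depth $\lceil\log n\rceil$. Apply Theorem \ref{thm:trunc}, and extract the component of degree $d$ by Lemma \ref{lem:interp}. Both steps keep the formula ordered, and the size is $d^{O(\log(1/\epsilon))}$.

For the lower bound we use only that every monomial of $E_d$ has a parse tree. We choose a monomial whose variables are spread unevenly, at random, on $\Omega(\log d)$ scales. Small syntactic degree will force some path of the formula to predict many of the random choices to within $O(\sqrt\epsilon)$. A fixed path is unlikely to do so, and hence there must be many paths.

We first fix the parameters. Let $A=16c_0$, and let $L$ be a positive integer constant with
\begin{equation}
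\label{eq:L}
6(16AL+1)(2/3)^L\le1/16.
\end{equation}
We may assume that $d$ exceeds a large constant, since otherwise the trivial bound $n$ on the size suffices. Put
\[ q=\left\lfloor\frac{\log d}{4L}\right\rfloor,\qquad m=qL,\qquad\Delta=Am,\qquad\text{so that}\quad\tfrac18\log d\le m\le\tfrac14\log d. \]

Take an ordered formula for $E_d$ of size $s$ and syntactic degree at most $d^{1+\epsilon}$. Replace all its scalars by $1$ and read it over $\mathbb Q$ in noncommuting variables. It is now monotone. Lemma \ref{lem:depth} gives a monotone binary formula $F$ for the same polynomial, of size at most $s^{c_0}$ and product-depth at most $2c_0\log d\le\Delta$. By monotonicity, the set of monomials of parse trees has not changed. So $F$ is ordered, $\sd(F)\le d^{1+\epsilon}$, and every monomial of $E_d$ has a parse tree in $F$.

Identify $x_i$ with the point $i/n$. All intervals below have the form $(a,b]$. We give each gate or leaf $g$ of $F$ an interval $I(g)$ containing its variables, and a weight $\nu(g)$.
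\begin{itemize}
\item The root has interval $(0,1]$ and weight $1$.
\item The children of a sum gate inherit its interval and weight.
\item A product gate with interval $(a,b]$ chooses a \emph{cut} $y\in[a,b]$ such that the variables of its children lie in $(a,y]$ and $(y,b]$ respectively. These are the intervals of the children. The weight is divided between them in proportion to their syntactic degrees, or equally if both are $0$.
\end{itemize}
By induction from the root, $\nu(g)\ge\sd(g)/d^{1+\epsilon}$ for every $g$.

\subsection{Constructing a Random Monomial}
A \emph{block} of level $r$ is an interval $(j2^{-r},(j+1)2^{-r}]\subseteq(0,1]$ with $j$ an integer. For each block $B$ of level less than $m$, choose $\xi_B$ independently and uniformly from $[1/3,2/3]$. These numbers define a probability measure $\mu$ on $(0,1]$, a standard multiplicative cascade. The left half of $B$ gets the fraction $\xi_B$ of the mass of $B$, the right half gets the rest, and $\mu$ is uniform inside each block of level $m$.

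The density of $\mu$ is at most $(4/3)^m\le d$, so an interval of length $1/n$ has mass at most $1/d$. Let $S$ consist of the points $i/n$ with
\[ \bigl\lfloor d\,\mu((0,i/n])\bigr\rfloor>\bigl\lfloor d\,\mu((0,(i-1)/n])\bigr\rfloor. \]
The floor rises by at most one at each step, so $|S|=d$. Thus $S$ defines a monomial of $E_d$.

Write $\pi(I)=|S\cap I|/d$. If the endpoints of $I$ are multiples of $1/n$, then $|\pi(I)-\mu(I)|\le1/d$. Rounding both endpoints down shows that $|\pi(I)-\mu(I)|\le2/d$ for every interval $I$. A block of level $m$ has mass at least $3^{-m}\ge d^{-1/2}$. Consequently,
\begin{equation}
\label{eq:round}
\left|\ln\frac{\pi(I)}{\mu(I)}\right|\le\frac4{\sqrt d}\qquad\text{whenever $I$ contains a block of level $m$.}
\end{equation}

\subsection{Finding a Good Path}
In this subsection the numbers $\xi_B$ are fixed arbitrarily. Let $T$ be a parse tree of $F$ for the monomial of $S$. By induction from the root, the variables of $T$ below a gate $g$ of $T$ are exactly $S\cap I(g)$.

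Choose $p\in S$ uniformly, and follow the path of $T$ to the leaf $p$. Let $g_0,\dots,g_{\ell-1}$ be the product gates on this path and let $g_\ell$ be the leaf, so that $\ell\le\Delta$. Put
\[ X_t=\ln\frac{\pi(I(g_t))}{\nu(g_t)}\quad(0\le t\le\ell),\qquad X_t=X_\ell\quad(t>\ell). \]

\begin{lemma}
\label{lem:variation}
$\mathbb E\sum_{t<\Delta}|X_{t+1}-X_t|\le12Am\sqrt\epsilon$.
\end{lemma}
\begin{proof}
We have $X_0=0$. At the leaf, $\pi(I(g_\ell))=1/d$ and $\nu(g_\ell)\ge d^{-1-\epsilon}$. Hence $X_\Delta\le\epsilon\ln d\le8\epsilon m$.

Condition on reaching a product gate $g_t$. Let $(u_1,u_2)$ and $(v_1,v_2)$ be the proportions in which it divides $\pi$ and $\nu$. The increment $X_{t+1}-X_t$ equals $\ln(u_i/v_i)$ with probability $u_i$. Its mean is the relative entropy $\kappa_t=\sum_iu_i\ln(u_i/v_i)$. By $\ln z\le z-1$ and Pinsker's inequality, the mean of its negative part is at most
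\[ \sum_i\max(v_i-u_i,0)=|u_1-v_1|\le\sqrt{\kappa_t/2}. \]
So the mean of its absolute value is at most $\kappa_t+\sqrt{2\kappa_t}$.

Set $\kappa_t=0$ for $t\ge\ell$. Then $\sum_{t<\Delta}\mathbb E\kappa_t=\mathbb EX_\Delta\le8\epsilon m$. By concavity of the square root, the expectation in the lemma is at most $8\epsilon m+\sqrt{2\Delta\cdot8\epsilon m}\le12Am\sqrt\epsilon$.
\end{proof}

The cuts of $F$ need not respect the blocks, so we next compare the two. Let $B_r$ be the block of level $r$ containing $p$. For $0\le j\le q$, let $t_j$ be the largest $t$ with $B_{jL}\subseteq I(g_t)$. Write $J_j=I(g_{t_j})$ and $\nu_j=\nu(g_{t_j})$. By \eqref{eq:round}, the block $B_m$ contains more than one point of $S$. Therefore $t_0\le\dots\le t_q<\ell$. By the maximality of $t_j$, the cut of $g_{t_j}$ lies in the interior of $B_{jL}$.

\begin{definition}
Let $\eta=104AL\sqrt\epsilon$. An index $j\in\{0,\dots,q-1\}$ is \emph{aligned} if $J_{j+1}\subseteq B_{jL+1}$. It is \emph{accurate} if
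\[ \left|\ln\frac{\mu(J_{j+1})}{\mu(J_j)}-\ln\frac{\nu_{j+1}}{\nu_j}\right|\le\eta. \]
\end{definition}

\begin{lemma}
\label{lem:good}
For some $p\in S$, at least $q/2$ indices are both aligned and accurate.
\end{lemma}
\begin{proof}
Since $\epsilon\ge1/d$, \eqref{eq:round} shows that an inaccurate index $j$ satisfies
\[ |X_{t_{j+1}}-X_{t_j}|>\eta-8\sqrt\epsilon\ge96AL\sqrt\epsilon. \]
By Lemma \ref{lem:variation}, the expected number of inaccurate indices is at most $12Am/(96AL)=q/8$.

Call $j$ \emph{long} if $t_{j+1}-t_j>16AL$. There are at most $\Delta/(16AL)=q/16$ long indices. We bound the probability that a given $j$ is neither long nor aligned.

Condition on the block $B=B_{jL+1}$. This determines $B_{jL}$. It also determines $t_j$, because the paths to all points of $S\cap B_{jL}$ coincide until a cut falls in the interior of $B_{jL}$. Let $W$ be the set of product gates of $T$ that have between $t_j$ and $t_j+16AL$ product gates above them, and whose intervals meet $B$ without being contained in $B$. Product gates of $T$ with equally many product gates above them have disjoint intervals. At most two such intervals cross an endpoint of $B$, so $|W|\le2(16AL+1)$.

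If $j$ is neither long nor aligned, then $g_{t_{j+1}}\in W$. So the cut of some gate of $W$ is interior to $B_{(j+1)L}$, which leaves at most $|W|$ possibilities for this block. By \eqref{eq:round}, each has conditional probability at most $2(2/3)^{L-1}=3(2/3)^L$. By \eqref{eq:L}, the total probability is at most $1/16$.

The expected number of indices that are inaccurate or not aligned is thus at most $q/8+q/16+q/16<q/2$.
\end{proof}

\subsection{Counting the Paths}
We now let the numbers $\xi_B$ be random again. For each outcome, Lemma \ref{lem:good} supplies a \emph{record}. It consists of a leaf of $F$, the sequence $t_0\le\dots\le t_q$, and a set $Q$ of at least $q/2$ aligned and accurate indices. The number of possible records is at most
\[ |F|\binom{\Delta+q+1}{q+1}2^q\le|F|\,2^{\Delta+2q+1}. \]
Since $F$ is a tree, the leaf determines the whole path, and its label determines $p$. Thus a record determines all the $B_r$, $J_j$ and $\nu_j$, without reference to $\mu$.

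\begin{lemma}
\label{lem:record}
Fix a record that occurs for some outcome. The probability that all its indices $j\in Q$ are accurate for a random $\mu$ is at most $(4\eta)^{q/2}$.
\end{lemma}
\begin{proof}
For $j\in Q$, let $\zeta_j=\mu(B_{jL+1})/\mu(B_{jL})$. This is $\xi_{B_{jL}}$ or $1-\xi_{B_{jL}}$, so the $\zeta_j$ are independent and uniform in $[1/3,2/3]$. Fix all the other numbers $\xi_B$.

Changing $\zeta_j$ only moves mass inside $B_{jL}$. For $i\le j$ we have $J_i\supseteq B_{jL}$, so $\mu(J_i)$ does not change. For $i>j$ alignment gives $J_i\subseteq B_{jL+1}$, so $\mu(J_i)$ is proportional to $\zeta_j$. It follows that for each $j\in Q$ the ratio $\mu(J_{j+1})/\mu(J_j)$ equals $\zeta_j$ times a number that depends on none of the $\zeta$'s.

Accuracy therefore confines each $\ln\zeta_j$ to a fixed interval of length $2\eta$. The density of $\ln\zeta_j$ is at most $2$. By independence, the probability is at most $\min(1,4\eta)^{|Q|}\le(4\eta)^{q/2}$.
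\end{proof}

Every outcome has a record, so Lemma \ref{lem:record} and the union bound give
\[ 1\le s^{c_0}\,2^{\Delta+2q+1}\left(416AL\sqrt\epsilon\right)^{q/2}=s^{c_0}\,d^{O(1)}\,\epsilon^{q/4}. \]
The polynomial $E_d$ depends on all its variables, so $s\ge d^2$. Hence $s^{O(1)}\ge(1/\epsilon)^{q/4}$. Since $q=\Omega(\log d)$, we get $s\ge d^{\Omega(\log(1/\epsilon))}$, which completes the proof of Theorem \ref{thm:lower}.

\end{document}
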